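\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{Equidistribution on nilmanifolds beyond polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/\Gamma$ be a nilmanifold and $g(t)$ a curve in $G$ with coordinates in a Hardy field. We show that $(g(n)\Gamma)_{n\in\N}$ is equidistributed in $X$ if and only if its projection on the horizontal torus is equidistributed. For curves of polynomial growth no further hypothesis is needed. Under an analyticity assumption, the coordinates may grow like $\exp((\log t)^c)$ for any $c<3/2$. In particular, if $b$ is an ergodic nilrotation and $1<c<3/2$, then $(b^{[\exp((\log n)^c)]}x)_{n\in\N}$ is equidistributed for every $x\in X$. This is the range obtained by Karatsuba on the circle. It follows that a conjecture of Frantzikinakis on several nil-orbits holds throughout this larger class of functions.
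\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
Let $X=G/\Gamma$ be a nilmanifold, that is, the quotient of a nilpotent Lie group by a discrete cocompact subgroup. Suppose that $a(t)$ belongs to a Hardy field, has polynomial growth, and stays logarithmically away from real multiples of integer polynomials. Frantzikinakis \cite{Fr} proved that $(b^{[a(n)]}x)_{n\in\N}$ then has the same distribution as $(b^nx)_{n\in\N}$, for all $b\in G$ and $x\in X$. The case of the circle goes back to Boshernitzan \cite{Bo2}. Two problems were left in \cite{Fr}: a conjecture on the joint distribution of several such orbits, and the lack of any explicit example of super-polynomial growth.

There has been much progress on the first problem. Richter \cite{Ri} extended Leibman's criterion \cite{Le} to products $b_1^{a_1(n)}\cdots b_\ell^{a_\ell(n)}$ of commuting elements. For Ces\`aro averages he needs a condition on the span of all derivatives of the $a_i$, which excludes $t\log t$. Tsinas \cite{Ts} proved the conjecture with $t^\eps$ in place of $\log t$. Recently, Bergelson and Reilly \cite[Section~6]{BR} generalized Richter's results, in order to prove mean convergence theorems under a logarithmic condition on the linear span alone. In view of their work, we claim no priority for the conjecture in its original form. All these results concern functions of polynomial growth.

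On the second problem, Karatsuba \cite{Ka} showed by Vinogradov's method that $\exp((\log n)^c)$ is equidistributed modulo $1$ for $1<c<3/2$. Daskalakis, Mirek, and Wierdl \cite{DMW} proved that the integer parts are good for the almost everywhere ergodic theorem when $c<8/7$. We know of no earlier result of this type that holds at every point of a general nilmanifold. The difficulty is that the Taylor polynomials of such functions have unbounded degree, while the theorem of Green and Tao \cite{GT} is proved by repeated differencing and is designed for bounded degree.

We obtain one criterion that covers both problems. It shows, for example, that if $b$ is an ergodic nilrotation and $a(t)=\exp((\log t)^{1.49})$, then
$$
\big(b^{[a(n)]}x_1,\ b^{[a(n)+(\log n)^2]}x_2,\ b^{[n^{\log\log n}]}x_3,\ b^{[n\log n]}x_4\big)_{n\geq 3}
$$
is equidistributed in $X^4$ for all $x_1,\ldots,x_4\in X$.

The main step uses neither repeated differencing nor Vinogradov's mean value theorem. If equidistribution fails, the pigeonhole principle gives two pieces of the orbit that start close together and have the same statistics at all scales. As in Ratner's shearing argument \cite{Ra}, the pieces cannot drift apart without producing an extra invariance of these statistics. The Mautner phenomenon forbids such an invariance. So the orbit nearly repeats itself, and we rule this out by analytic continuation around the origin.

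\subsection{Equidistribution results}

\subsubsection{The class of functions}
Let $1<c<3/2$. We call a function $a$ in a Hardy field \emph{$c$-fast} if it does not have polynomial growth, and $\psi(u)=\log|a(e^u)|$ extends holomorphically to a region $\{|w|>u_0,\ |\arg w|<\theta_0\}$ on which $\psi(w)=O(|w|^c)$.

Functions $a_1,\ldots,a_\ell$ in a common Hardy field form a \emph{tame} family if, for some $c<3/2$, every real polynomial in $t,a_1(t),\ldots,a_\ell(t)$ either has polynomial growth or is $c$-fast. There are two basic examples.
\begin{itemize}
\item[(a)] Every family of functions of polynomial growth in a Hardy field is tame.
\item[(b)] Let $\mathcal E$ be the real span of the functions $\exp(\psi(\log t))$, where $\psi(u)$ is a real linear combination of unbounded monomials $u^\beta(\log u)^{\beta'}$ with $0\le\beta<3/2$ and $\beta'\in\R$. Every finite family in $\mathcal E$ is tame (see Section~\ref{SS:Hardy}).
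\end{itemize}
The algebra $\mathcal E$ contains $t^\beta(\log t)^{\beta'}$ for all real $\beta,\beta'$. It also contains $t^{\log\log t}$, and $\exp((\log t)^c)$ for $0<c<3/2$.

\subsubsection{One or several nil-orbits}
\begin{theorem}\label{T:several}
Let $a_1,\ldots,a_\ell$ be a tame family. Suppose that every non-trivial real linear combination $a$ of these functions satisfies $|a(t)-p(t)|\succ\log t$ for all $p\in\Q[t]$. Let $X_i=G_i/\Gamma_i$ be nilmanifolds, $b_i\in G_i$, and $x_i\in X_i$.

$(i)$ If the groups $G_i$ are connected and simply connected, then the sequence $(b_1^{a_1(n)}x_1,\ldots,b_\ell^{a_\ell(n)}x_\ell)_{n\in\N}$ is equidistributed in $\prod_i\overline{(b_i^sx_i)}_{s\in\R}$.

$(ii)$ The sequence $(b_1^{[a_1(n)]}x_1,\ldots,b_\ell^{[a_\ell(n)]}x_\ell)_{n\in\N}$ is equidistributed in $\prod_i\overline{(b_i^nx_i)}_{n\in\N}$.
\end{theorem}

\begin{remarks}
$\bullet$ For families of type (a), part $(ii)$ is the conjecture of \cite{Fr}, and the theorem contains Theorems~1.2 and~1.3 of that article.

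$\bullet$ For $\ell=1$, the theorem applies to every function in $\mathcal E$ of super-polynomial growth.

$\bullet$ Flows on tori show that the hypothesis on linear combinations is necessary for part $(i)$.
\end{remarks}

\subsubsection{General curves}
Let $G$ be connected and simply connected. A curve $g(t)$ in $G$ is \emph{tame} if its Mal'cev coordinates form a tame family. This does not depend on the choice of coordinates. A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subset\Z$.

\begin{theorem}\label{T:main}
Let $X=G/\Gamma$ be a nilmanifold with $G$ connected and simply connected, and let $g$ be a tame curve in $G$. The following are equivalent.

$(i)$ The sequence $(g(n)\Gamma)_{n\in\N}$ is equidistributed in $X$.

$(ii)$ Its projection on the torus $G/([G,G]\Gamma)$ is equidistributed.

$(iii)$ For every non-trivial horizontal character $\eta$ and every $p\in\Q[t]$, we have $|\eta(g(t))-p(t)|\succ\log t$.
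\end{theorem}

\begin{remarks}
$\bullet$ For curves of polynomial growth, the only assumption is that the coordinates lie in one Hardy field. In particular no commutativity is needed.

$\bullet$ We do not reach $\exp((\log t)^c)$ with $c\ge3/2$. As far as we know this is open even on the circle. Our method also gives no rate of convergence.

$\bullet$ Some regularity is to be expected beyond polynomial growth, since \cite{Bo2} indicates that growth conditions alone do not suffice there.
\end{remarks}

\subsection{An application}
\begin{corollary}
Let $a_1,a_2$ be a tame pair such that $(a_1(n),a_2(n))_{n\in\N}$ is equidistributed in $\T^2$. Then $(a_1(n),a_2(n),a_1(n)[a_2(n)])_{n\in\N}$ is equidistributed in $\T^3$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{T:main} to the curve $\left(\begin{smallmatrix}1&a_1&0\\0&1&a_2\\0&0&1\end{smallmatrix}\right)$ in the Heisenberg group. Its representative in the unit cube is $(\{a_1\},\{a_2\},\{-a_1[a_2]\})$, and the Haar measure corresponds to the Lebesgue measure on this cube.
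\end{proof}

\subsection{Structure of the article}
Section~\ref{S:background} contains background material and reduces both theorems to one implication. Section~\ref{S:poly} proves that implication for curves of polynomial growth. Section~\ref{S:large} treats polynomial sequences of large degree. Section~\ref{S:fast} completes the proof.

\subsection{Notational conventions}
We write $[t]$ and $\{t\}$ for the integer and fractional parts, $\E_{n\in S}$ for an average over $S$, and $\norm f_I=\sup_I|f|$. The relation $a\prec b$ means that $a(t)/b(t)\to0$ as $t\to\infty$. Sequences may be undefined for finitely many $n$.

\section{Background on Hardy fields and nilmanifolds}\label{S:background}

\subsection{Hardy fields}\label{SS:Hardy}
A Hardy field is a field of germs at $+\infty$ of real functions that is closed under differentiation. It can be enlarged so as to contain all logarithmic-exponential functions \cite{Bo1}, and we fix such a field. Quotients of its elements have limits in $[-\infty,\infty]$, so l'H\^opital's rule applies. Two consequences will be used often.
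\begin{itemize}
\item If $a(t)=O(t^C)$, then $a'(t)=O(t^{C-1})$.
\item If $|a(t)|\to\infty$, then $|a'(t)|\succ t^{-1-\eps}$ for every $\eps>0$, because $a'$ is not integrable.
\end{itemize}
The germs $a(e^u)$ also form a Hardy field.

We verify example (b). The algebra $\mathcal E$ contains $t$ and consists of logarithmic-exponential functions. Let $\psi_1\ne\psi_2$ be as in (b). On $|\arg w|<\pi/4$, their difference is asymptotic to a real multiple of a monomial $w^\beta(\log w)^{\beta'}$. This monomial tends to infinity, with argument at most $3\pi/8+o(1)$ in absolute value. Hence one of $e^{\psi_1},e^{\psi_2}$ dominates the other uniformly on the sector. So every non-zero $a\in\mathcal E$ satisfies $a(e^w)=\kappa e^{\psi(w)}(1+o(1))$ there, with $\kappa\neq0$, and tameness follows.

\subsection{Nilmanifolds}\label{SS:nil}
The facts below can be found in \cite{CG}. From now on $G$ is connected and simply connected, and subgroups other than lattices are closed and connected. A subgroup is \emph{rational} if it meets $\Gamma$ in a cocompact subgroup. The center is rational. So are the kernels of horizontal characters, and so is $[G,K]$ when $K$ is normal and rational. Every proper rational subgroup lies in the kernel of a non-trivial horizontal character.

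We use Mal'cev coordinates $x=\exp(x_1V_1)\cdots\exp(x_mV_m)$, where each set $\{V_i,\ldots,V_m\}$ spans an ideal and $\Gamma$ corresponds to $\Z^m$. We put $|x|=\max|x_i|$. The group operations are polynomial in these coordinates, and horizontal characters are linear. Given a normal rational subgroup $K$, the basis can be chosen so that $K$ corresponds to the last coordinates. Cutting the product at that place gives the \emph{splitting}
$$x=x^{(1)}x^{(2)},\qquad x^{(2)}\in K.$$
A \emph{polynomial map of degree at most $d$} is a map $\R\to G$ whose coordinates are polynomials of degree at most $d$.

We use Green's theorem \cite{AGH}: if $\eta(\exp v)\ne0$ for every non-trivial horizontal character $\eta$, then every orbit of the flow $(\exp(\tau v))_{\tau\in\R}$ is equidistributed in $X$.

\subsection{Equidistribution on intervals}\label{SS:nsa}
To avoid long hierarchies of constants we work in an ultrapower of the reals, as is common in this subject (see \cite{Tao}). Groups, characters, test functions, Hardy functions, and residue classes are standard. Intervals, polynomials, and coefficients are internal. We omit the stars.

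Unless we say that a variable tends to infinity, $x\ll y$ and $x=O(y)$ mean that $|x|\le C|y|$ for a standard $C$, and $x=o(y)$ means that $x/y$ is infinitesimal. We write $x\approx y$ for infinitesimally close points, and $\st$ for the standard part. We call $x$ \emph{limited} if $x=O(1)$.

Fix an unlimited number $N$. We call $x$ \emph{polynomially bounded} if $|x|\le N^C$ for some standard $C$, and \emph{negligible} if $|x|\le N^{-C}$ for every standard $C$.

``Measure'' and ``a.e.'' on an interval $I$ refer to the Loeb measure of the normalized Lebesgue measure. It is countably additive and invariant under translations by $o(|I|)$. An integer $n$ is identified with $[n,n+1)$. Let $\ell=o(|I|)$. An average over $I$ is then infinitesimally close to the mean of the averages over the intervals $[t,t+\ell]$. Moreover, a null subset of $I$ is null in $[t,t+\ell]$ for a.e.\ $t$.

A map $g$ is \emph{equidistributed on $I$} if $\E_{n\in I\cap\cP}F(g(n)\Gamma)\approx\int F\,dm_X$ for every $F\in C(X)$ and every residue class $\cP$. A \emph{rational polynomial} is a polynomial of standard degree whose coefficients have a standard common denominator. A real function $f$ is \emph{major on $I$} if $f-p$ is limited on $I$ for some rational polynomial $p$.

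Applied along each residue class, \cite[Theorem~2.9]{GT} gives the following.

\begin{theorem}[Green and Tao]\label{T:GT}
Let $P$ be a polynomial map of standard degree, and let $|I|$ be unlimited. If $P$ is not equidistributed on $I$, then $\eta\circ P$ is major on $I$ for some non-trivial horizontal character $\eta$.
\end{theorem}

\subsection{A reduction}
In Theorem~\ref{T:main} it is clear that $(i)$ implies $(ii)$. If $(iii)$ fails for $\eta$, then $\eta\circ g$ has polynomial growth, and it is not equidistributed modulo $1$ by \cite[Theorem~1.3]{Bo2}. So $(ii)$ implies $(iii)$. Since $N$ is arbitrary, a dyadic decomposition reduces the remaining implication to the following.

\begin{proposition}\label{P:main}
A tame curve that satisfies condition $(iii)$ of Theorem~\ref{T:main} is equidistributed on $[N,2N]$.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{T:several}]
Orbit closures of nilflows are nilmanifolds. After changing base points as in \cite[Section~2.2]{Fr}, we can therefore assume in $(i)$ that $x_i=\Gamma_i$ and that $(b_i^s\Gamma_i)_{s\in\R}$ is dense in $X_i$. Then $\eta_i(b_i)\ne0$ for every non-trivial horizontal character $\eta_i$ of $G_i$. The curve $(b_i^{a_i(t)})_{i\le \ell}$ is tame, and a non-trivial horizontal character of $\prod G_i$ maps it to a non-trivial linear combination of the $a_i$. So Theorem~\ref{T:main} applies.

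For $(ii)$ we follow \cite[Section~4.1]{Fr}. By the lifting argument of \cite[Section~2.2]{Fr}, we can take each $G_i$ connected and simply connected. Apply $(i)$ to the elements $(1,b_i)$ and the points $(0,x_i)\in\T\times X_i$. Let $m_i$ be the Haar measure of the $i$-th orbit closure. For $F_i\in C(X_i)$, the function $\tilde F_i(s,x)=F_i(b_i^{-\{s\}}x)$ is bounded and $m_i$-a.e.\ continuous. Hence the averages of $\prod_iF_i(b_i^{[a_i(n)]}x_i)$ tend to $\prod_i\int\tilde F_i\,dm_i$. Computing each integral along the flow gives $\int\tilde F_i\,dm_i=\lim_{M\to\infty}\E_{n\le M}F_i(b_i^nx_i)$.
\end{proof}

\section{Curves of polynomial growth}\label{S:poly}
Our induction conjugates the curve by lattice elements that depend on $N$, so we need a larger class of functions. Let $\A$ consist of the functions $\sum_{i=1}^kb_ia_i(t)$ on $[N,2N]$, where $k$ is standard, the $a_i$ are elements of our Hardy field of polynomial growth, and the $b_i$ are polynomially bounded. This algebra is closed under differentiation. It contains every polynomial of standard degree that is polynomially bounded on some unit subinterval. In this section all intervals lie in $[N,2N]$.

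\begin{proposition}\label{P:poly}
Let $g$ be a curve with coordinates in $\A$, and let $|I|$ be unlimited. Suppose that $\eta\circ g$ is not major on $I$ for any non-trivial horizontal character $\eta$. Then $g$ is equidistributed on $I$.
\end{proposition}

\subsection{Two lemmas}
Functions in $\A$ behave like polynomials of bounded degree. Related estimates for o-minimal functions appear in \cite{BSX}.

\begin{lemma}\label{L:remez}
Let $f\in\A$ and $|I|\ge1$.

$(i)$ Up to a negligible error, $\norm{f'}_I\ll\norm f_I/|I|$.

$(ii)$ Up to a negligible error, $\norm f_I\ll\norm f_J$ whenever $J\subset I$ and $|J|\gg|I|$.

$(iii)$ If $\norm f_I$ is not negligible, then $|f(t)|\gg\norm f_I$ for a.e.\ $t\in I$.

$(iv)$ Let $\tau>0$ be infinitesimal but not negligible, and let $Q\in\N$ be standard. If $f$ is within $O(\tau)$ of $\frac1Q\Z$ on a set of positive measure, then $|I|\norm{f'}_I\ll\tau$.
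\end{lemma}

\begin{proof}
Call a Hardy function \emph{flat} if it decays faster than every power of $t$. Flat functions contribute negligibly to $f$ and to its derivatives. So we can assume that the $a_i$ span a space $V$, of dimension $k\ge1$, with no non-zero flat element.

Take a non-zero $a\in V$. The function $\lambda=ta'/a$ is bounded by l'H\^opital's rule. The operator $t\partial-\lambda$ sends $v$ to $ta(v/a)'$, so it maps $V$ onto a space of dimension $k-1$. This space again has no non-zero flat element: if $(v/a)'$ is flat, then $v-\kappa a$ is flat for some $\kappa\in\R$. Iterating, we find that $V$ satisfies an equation
$$t^kv^{(k)}=\sum_{j<k}\lambda_j(t)\,t^jv^{(j)}$$
with bounded coefficients $\lambda_j$.

Rescale $I$ to $[0,1]$. Then $f$ becomes a solution $\phi$ of a linear equation of order $k$ with limited coefficients. Assuming $f\neq0$, normalize $\Phi=(\phi,\ldots,\phi^{(k-1)})$ so that $|\Phi(0)|=1$. By Gronwall's inequality, $1\ll|\Phi|\ll1$ on $[0,1]$. Hence $\st\phi$ is a $C^{k-1}$ function whose $(k-1)$-jet never vanishes. By Rolle's theorem it has finitely many zeros. This gives $(i)$, $(ii)$, and $(iii)$.

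For $(iv)$, put $v=\norm{f'}_I$ and suppose that $\tau=o(v|I|)$. Apply the preceding paragraph to $f'$. Outside a set of arbitrarily small measure, $I$ is a finite union of intervals on which $f'$ has constant sign and $|f'|\gg v$. On each of them, for standard $C$, the points where $f$ is within $C\tau$ of $\frac1Q\Z$ have Lebesgue measure $O((v|I|+1)\tau/v)=o(|I|)$. This contradicts the hypothesis.
\end{proof}

By $(i)$, a function $f\in\A$ is major on $I$ if and only if $\norm{f'-p}_I\ll1/|I|$ for some rational polynomial $p$.

\begin{lemma}\label{L:local}
Let $u\in\A$, and let $\ell=o(|I|)$ be unlimited. Suppose that for all $t$ in a subset of $I$ of positive measure, there is a rational polynomial $p_t$ with $\norm{u-p_t}_{[t,t+\ell]}\ll1/\ell$. Then $\norm{u-p}_I\ll1/\ell$ for some rational polynomial $p$.
\end{lemma}

\begin{proof}
By countable additivity, there is a set $S$ of positive measure on which the $p_t$ have bounded degree and a common denominator $Q$. Lemma~\ref{L:remez}$(i)$ gives $(u-p_t)^{(j)}(t)\ll\ell^{-j-1}$ for standard $j$. Fix $t_0\in S$ and put $p=p_{t_0}$.

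Suppose that the polynomials $p_t-p$, $t\in S$, are not all zero, and let $j$ be their largest degree. On $S$, the function $(u-p)^{(j)}$ is within $O(\ell^{-j-1})$ of the constant $(p_t-p)^{(j)}\in\frac1Q\Z$. By Lemma~\ref{L:remez}$(iv)$, its oscillation on $I$ is infinitesimal. It is infinitesimal at $t_0$, so all these constants vanish. This contradicts the choice of $j$.

Thus $u-p\ll1/\ell$ on $S$, and Lemma~\ref{L:remez}$(iii)$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{P:poly}}
We use induction on $\dim G$. On an interval of length at most $N^{3/4}$, Taylor expansion gives a polynomial map $P$ of standard degree such that $gP^{-1}$ is infinitesimal. On such intervals the result follows from Theorem~\ref{T:GT}. So assume that $|I|>N^{3/4}$.

\smallskip\noindent\emph{Step 1: the slowest character.}
For unlimited $\ell$, let $U(\ell)$ be the group of horizontal characters $\eta$ such that $\norm{(\eta\circ g)'-p}_I\ll1/\ell$ for some rational polynomial $p$. These groups decrease as $\ell$ grows, and they contain $\eta$ whenever they contain a non-zero multiple of $\eta$. By hypothesis $U(|I|)=0$.

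If $U(N^{1/2})=0$, then Lemma~\ref{L:local} and the case of short intervals show that $g$ is equidistributed on $[t,t+N^{1/2}]$ for a.e.\ $t$, and we are done.

Otherwise, choose $\ell_1\ge N^{1/2}$ such that $U(\ell_1)$ is non-zero and has least rank. Take a non-zero $\eta_0\in U(\ell_1)$, with polynomial $p_0$, and define $\ell$ by $1/\ell=\norm{(\eta_0\circ g)'-p_0}_I$. Then $\ell\gg\ell_1$ and $\ell=o(|I|)$. We claim that
\begin{equation}\label{E:speed}
\norm{(\eta\circ g)'-p}_I\gg1/\ell\quad\text{for all }\eta\ne0\text{ and all rational polynomials }p.
\end{equation}
If not, then $U(\ell_2)\ne0$ for some $\ell_2$ with $\ell=o(\ell_2)$. By minimality $\eta_0\in U(\ell_2)$. The corresponding polynomial must be $p_0$, since a rational polynomial that is infinitesimal on $I$ is zero. This contradicts the definition of $\ell$.

\smallskip\noindent\emph{Step 2: a minimal counterexample.}
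Suppose that equidistribution fails along a residue class $\cP$. Let $\gamma\in\Gamma$, and let $p\in\A$ be a rational polynomial. We can pass to a smaller class on which the failure persists and $p$ is constant modulo $1$. After adjusting $p$ by a constant, the curve $g\gamma^{-p}$ gives the same points of $X$ along this class. It still satisfies \eqref{E:speed}.

Among all counterexamples that satisfy \eqref{E:speed}, choose $g$, $\cP$, and a normal rational subgroup $K$ of least dimension such that
\begin{equation}\label{E:slow}
\bar g'\bar g^{-1}\ll1/\ell\ \text{ on }I,\qquad\text{where $\bar g$ is the image of $g$ in }G/K.
\end{equation}
Removing $p_0$ by the operation just described shows that $\ker\eta_0$ is a candidate for $K$. So $\dim K<\dim G$.

For $t\in I$ put $J_t=[t,t+\ell]$. Let $m(t)\in\Gamma$ be the element for which $g(t)m(t)^{-1}$ has coordinates in $[0,1)$. Split with respect to $K$:
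$$g(\cdot)\,m(t)^{-1}=y_t(\cdot)\,k_t(\cdot),\qquad k_t(\cdot)\in K.$$
Both factors have coordinates in $\A$. By \eqref{E:slow}, at distance $O(\ell)$ from $t$ the curve $y_t$ is limited and has derivative $O(1/\ell)$. Let $E_t$ be the group of horizontal characters $\theta$ of $K$ such that $\theta\circ k_t$ is major on $J_t$.

\smallskip\noindent\emph{Step 3: $E_t=0$ for a.e.\ $t$.}
There are countably many possibilities for $E_t$. So suppose that $E_t=E\ne0$ on a set $S$ of positive measure. The group $G$ acts by conjugation on the real span of the horizontal characters of $K$. This action is unipotent and defined over $\Q$. Hence the stabilizer $\Sigma$ of the span of $E$ is a connected rational subgroup, and it contains $K$. We first show that $\Sigma=G$.

Let $t_1,t_2\in S$ with $t_2-t_1=O(\ell)$. Split $m(t_1)m(t_2)^{-1}=\beta_0\beta_1$ with $\beta_1\in\Gamma\cap K$. By \eqref{E:slow} the element $\beta_0\in\Gamma$ is limited, hence standard. We have
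$$k_{t_2}=(y_{t_2}^{-1}y_{t_1}\beta_0)\,(\beta_0^{-1}k_{t_1}\beta_0)\,\beta_1,$$
and the first factor is a limited element of $K$. By Lemma~\ref{L:remez}$(ii)$, being major on $J_{t_1}$ is equivalent to being major on $J_{t_2}$. So $\theta\in E_{t_2}$ if and only if $\theta(\beta_0^{-1}\cdot\beta_0)\in E_{t_1}$. Thus $\beta_0\in\Sigma$.

If $\Sigma\ne G$, take a non-trivial horizontal character $\eta$ of $G$ that vanishes on $\Sigma$. Then $\eta(m(t_1))=\eta(m(t_2))$. So for all such pairs
\begin{equation}\label{E:stuck}
|\eta(g(t_2))-\eta(g(t_1))|\le C,
\end{equation}
where $C$ depends only on $\eta$. By \eqref{E:speed} and Lemma~\ref{L:remez}$(iii)$, there is a standard $\kappa>0$ such that $|(\eta\circ g)'|\ge\kappa/\ell$ on a subset $S'\subset S$ of positive measure. By Lemma~\ref{L:remez}$(i)$, this derivative changes by $o(1/\ell)$ over distances $O(\ell)$. Take a standard $T>2C/\kappa$. Poincar\'e recurrence gives $t_1,t_2\in S'$ with $t_2-t_1=jT\ell$ for a standard $j\geq1$. This contradicts \eqref{E:stuck}.

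So $\Sigma=G$. By unipotence and rationality, $E$ contains a non-zero $\theta$ that is invariant under $G$. Then $K'=\ker\theta$ is normal in $G$, and $K/K'$ is central in $G/K'$. Extend the differential of $\theta$ to a linear form $\lambda$ on the Lie algebra of $G$. Since $g'g^{-1}=y_t'y_t^{-1}+\Ad(y_t)(k_t'k_t^{-1})$, we have
$$\lambda(g'g^{-1})=(\theta\circ k_t)'+O(1/\ell)\quad\text{on }J_t.$$
Lemma~\ref{L:local} now gives a rational polynomial $p$ with $\lambda(g'g^{-1})=p'+O(1/\ell)$ on $I$. Choose $\gamma\in\Gamma\cap K$ with $\theta(\gamma)\ne0$, and replace $g$ by $g\gamma^{-p/\theta(\gamma)}$ as in Step~2. The new curve satisfies \eqref{E:slow} with $K'$ in place of $K$. This contradicts minimality.

\smallskip\noindent\emph{Step 4: conclusion.}
We combine Step~3, Lemma~\ref{L:remez}$(ii)$, and the induction hypothesis. For a.e.\ $t$, the curve $k_t$ is equidistributed in $K/(K\cap\Gamma)$ on every subinterval of $J_t$ of length $\gg\ell$. Let $F\in C(X)$, and let $\bar F$ be its average along the $K$-orbits, viewed as a function on $G/K\Gamma$. Since $y_t'\ll1/\ell$, cutting $J_t$ into many equal pieces and then averaging over $t$ gives
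\begin{equation}\label{E:cont}
\E_{n\in I\cap\cP}F(g(n)\Gamma)\approx\frac1{|I|}\int_I\bar F(\bar g(t))\,dt.
\end{equation}

Put $v_t=\st(\ell\,\bar g'(t)\bar g(t)^{-1})$. By Lemma~\ref{L:remez}$(i)$, we have $\bar g(t+\tau\ell)\bar g(t)^{-1}\approx\exp(\tau v_t)$ for limited $\tau$. By \eqref{E:speed} and Lemma~\ref{L:remez}$(iii)$, for a.e.\ $t$ no non-trivial horizontal character of $G/K$ vanishes at $\exp v_t$. Green's theorem then shows that
$$\st\frac1T\int_0^T\bar F(\bar g(t+\tau\ell))\,d\tau\longrightarrow\int F\,dm_X$$
for a.e.\ $t$, as $T\to\infty$ through standard values. By bounded convergence, \eqref{E:cont} is infinitesimally close to $\int F\,dm_X$. So $g$ was not a counterexample. \qed

\begin{corollary}\label{C:poly}
Proposition~\ref{P:main} holds for curves of polynomial growth.
\end{corollary}

\begin{proof}
Let $\eta\ne0$ and $f=\eta\circ g$. Suppose that $f-p$ is limited on $[N,2N]$ for a rational polynomial $p$. Then $(f-p)^{(j)}(N)\ll N^{-j}$ for all standard $j$.

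We show by downward induction on $j\ge1$ that the coefficient of $t^j$ in $p$ is standard. Let $p_0$ be the sum of the terms of higher degree, and put $u=(f-p_0)^{(j)}$. This is a standard Hardy function, and $N^{j+1}u'(N)$ is limited. So $t^{j+1}u'(t)$ is bounded as $t\to\infty$, and $u$ converges. The coefficient in question is infinitesimally close to $u(N)/j!$. It is therefore limited, and hence standard.

So $p$ is standard apart from its constant term, and $t(f-p)'(t)$ is bounded as $t\to\infty$. Integrating contradicts condition $(iii)$. Hence Proposition~\ref{P:poly} applies.
\end{proof}

\section{Polynomial sequences of large degree}\label{S:large}
For the rest of the article we fix a standard $c\in(1,3/2)$ and put
$$c=\tfrac32-10\alpha,\qquad L=\log N,\qquad d=\lceil L^{1/2-9\alpha}\rceil.$$
We call a number, or an interval, \emph{long} if its size is at least $N^\sigma$ for some standard $\sigma>0$.

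A polynomial map $P$ is \emph{locally equidistributed} on a long interval $J$ if
$$\E_{n\in J}\big|\E_{q\le Q}F(P(n+kq)\Gamma)\big|\approx0$$
for every $F\in C(X)$ with zero integral, every standard $k\in\N$, and every long $Q=o(|J|)$. This implies that $P$ is equidistributed on every subinterval of length $\gg|J|$.

A real polynomial $f$ \emph{repeats in $J$} if there are integers $n<n'$ and $q\ge1$, and a long $R$, such that $[n,n'+qR]\subset J$ and
\begin{equation}\label{E:repeat}
f(n'+qr)-f(n+qr)=\pi(r)+\pi_0(r)+e(r).
\end{equation}
Here $\pi,\pi_0,e$ are polynomials of degree $O(d)$, the polynomial $\pi$ takes integer values at the integers, $\pi_0$ has standard degree, and $e$ is limited on $[0,R]$.

\begin{proposition}\label{P:large}
Let $H$ be a normal rational subgroup of $G$, and let $J\subset[N,2N]$ be long. Let $P=sh$, where $s$ is a polynomial map into $G$ of standard degree and $h$ is a polynomial map into $H$ of degree $O(d)$. Suppose that:

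$(a)$ the image of $P$ in $G/H\Gamma$ is locally equidistributed on $J$;

$(b)$ if $\eta$ is a non-trivial horizontal character of $H$ that is invariant under conjugation by $G$, then $\eta\circ h$ does not repeat in $J$.

Then $P$ is locally equidistributed on $J$.
\end{proposition}

\subsection{Key ingredients}
We shall use Markov's inequality for a polynomial $e$, in the form
\begin{equation}\label{E:Markov}
\Vert e^{(j)}\Vert_{[0,R]}\le\big(2(\deg e)^2/R\big)^j\norm e_{[0,R]}.
\end{equation}
The first lemma is an instance of the Mautner phenomenon \cite{Mo}.

\begin{lemma}\label{L:Mautner}
Suppose that the center $Z$ of $G$ is one-dimensional. Let $\xi$ be a non-trivial character of $Z$, and let $F\in C(X)$ satisfy $F(zx)=\xi(z)F(x)$ for $z\in Z$. Let $\nu$ be a probability measure on $X$ that projects to the Haar measure of $G/Z\Gamma$ and has $\int F\,d\nu\ne0$. If $\eps\in G$ preserves $\nu$, then $\eps\in\ker\xi$.
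\end{lemma}

\begin{proof}
Let $F_1$ be any continuous function that transforms by $\xi$. Then $|F_1|$ is $Z$-invariant, so $|\int F_1\,d\nu|\le\norm{F_1}_{L^2(m_X)}$. Hence $\int F_1\,d\nu=\langle F_1,\phi\rangle$ for a unique $\phi\in L^2(m_X)$ that transforms by $\xi$. This $\phi$ is non-zero and fixed by $\eps$. If $\eps\in Z$, we get $\xi(\eps)=1$.

Otherwise write $\eps=\exp V$. Since $\operatorname{ad}V$ is nilpotent and non-zero, there is $Y$ such that $V_1=[V,Y]\ne0$ and $[V,V_1]=0$. Then $\eps^n\exp(\tau Y/n)\eps^{-n}\to\exp(\tau V_1)$ as $n\to\infty$. These elements move $\phi$ by the same distance in $L^2$ as $\exp(\tau Y/n)$ does, and that distance tends to $0$. So $\exp(\R V_1)$ fixes $\phi$. If $V_1$ is not central, we repeat the argument with $V_1$ in place of $V$. By nilpotency, we eventually find that $Z$ fixes $\phi$. This is impossible, since $\xi$ is non-trivial.
\end{proof}

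In the next lemma we use coordinates adapted to $H$.

\begin{lemma}\label{L:cover}
Let $D\ge2$, and let $\rho>0$ and $C_0$ be standard. The polynomial maps of degree at most $C_0d$ can be sorted into $D^{O(d^2)}$ classes with the following property. If $P_1,P_2$ are in the same class, then $P_2=\eps P_1\gamma$, where $\eps,\gamma$ are polynomial maps of degree $O(d)$, $\gamma(\Z)\subset\Gamma$, and $|\eps|\le\rho/2$ on $[0,D]$. If the images of $P_1,P_2$ in $G/H$ have standard degree, then so do those of $\eps,\gamma$.
\end{lemma}

\begin{proof}
Right multiplication by $\exp(p(r)V_i)$ adds $p$ to the $i$-th coordinate and leaves the earlier ones unchanged. Do this for $i=1,\ldots,m$ in turn, with suitable $p\in\Z[r]$. We obtain a map $\tilde P=P\gamma_P$, of degree $O(d)$, all of whose coefficients lie in $[0,1)$. If $P$ has standard degree modulo $H$, then so does $\gamma_P$.

On $[0,D]$ we have $|\tilde P|\le D^{O(d)}$. The map $(x,x')\mapsto x'x^{-1}$ is polynomial and trivial on the diagonal. So $\eps=\tilde P_2\tilde P_1^{-1}$ satisfies the required bound as soon as corresponding coefficients differ by at most $D^{-Cd}$, for a large standard $C$. There are $O(d)$ coefficients, which gives the number of classes. Take $\gamma=\gamma_{P_1}\gamma_{P_2}^{-1}$.
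\end{proof}

\subsection{Proof of Proposition~\ref{P:large}}
We use induction on $\dim G$, and we can assume that $H$ is non-trivial. The hypotheses pass to $G/Z_1$ and $HZ_1/Z_1$ for every rational subgroup $Z_1$ of the center $Z$.

By Fourier expansion along $Z$, it suffices to consider functions $F$ with $|F|\le1$ and $F(zx)=\xi(z)F(x)$, where $\xi$ is a character of $Z/(Z\cap\Gamma)$. If $\xi$ is trivial on a one-dimensional rational subgroup, the induction hypothesis applies. So assume that $\dim Z=1$ and that $\xi$ is non-trivial. By induction, $P$ is locally equidistributed on $J$ in $Y=G/Z\Gamma$.

Suppose that the conclusion fails for $F$, $k$, and $Q$. Put $Q'=[Q^{1/4}]$. We can choose $n_0$, with $[n_0,n_0+kQ]\subset J$, such that the points $x_n=P(n_0+kn)\Gamma$ have two properties on $I=[1,Q]$. First, after multiplying $F$ by a constant of modulus one,
\begin{equation}\label{E:corr}
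\E_{n\in I}\re F(x_n)\ge3\delta
\end{equation}
for some standard $\delta>0$. Second,
\begin{equation}\label{E:base}
\E_{n\in I}\big|\E_{q\le Q'}f(x_{n+k'q})\big|\approx0
\end{equation}
for all standard $k'\in\N$ and all $f\in C(Y)$ with zero integral. Indeed, \eqref{E:corr} holds for a set of $n_0$ of positive measure, and \eqref{E:base} holds for a.e.\ $n_0$. We rename $P(n_0+kn)$ as $P(n)$, and do the same for $s$ and $h$. Hypothesis $(b)$ then holds in $I$.

\smallskip\noindent\emph{Step 1: constants.}
Take a dense sequence $(\phi_i)$ in the unit ball of $C(X)$, and put $\norm\nu^2=\sum_i2^{-i}|\int\phi_i\,d\nu|^2$. This makes the probability measures on $X$ a compact subset of a Hilbert space.

Fix a standard $\rho>0$ so small that no $\eps$ with $|\eps|=\rho$ has a fixed point in $X$ or lies in $\ker\xi$. There exist a standard $\theta>0$ and a standard continuous vector-valued function $f$ on $Y$, with zero integral, such that the following hold whenever $|\eps|=\rho$.
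\begin{itemize}
\item[(R1)] $d_X(\eps x,x)>2\theta$ for all $x\in X$.
\item[(R2)] If $\nu,\nu'$ are probability measures with $\re\int F\,d\nu\ge\delta$, $|\int f\,d\nu|\le1$, and $\norm{\nu'-\nu}\le\theta$, then $\norm{\eps\nu'-\nu}>3\theta$.
\end{itemize}
Property (R1) follows from compactness. For (R2), let $(f_i)$ be dense among the functions on $Y$ with zero integral. If (R2) failed for $f=j(f_1,\ldots,f_j)$ and $\theta=1/j$ for every $j$, then a limit of counterexamples would contradict Lemma~\ref{L:Mautner}.

Let $D$ be a power of $2$ with $L^{1-\alpha}\le D<2L^{1-\alpha}$, so that $d^2=o(D)$. Let $R$ be a long power of $2$ with $R^{C_1}\le Q^{1/4}$. Here $C_1\ge1$ is a standard constant, depending only on $X$ and $\theta$, that is specified in Step~4.

\smallskip\noindent\emph{Step 2: points that are biased at all scales.}
Let $T$ be standard. Expanding the square and using \eqref{E:base}, we get
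$$\E_{q\le Q'}\E_{n\in I}\big|\E_{0\le r<T}f(x_{n+qr})\big|^2\le\norm f_\infty^2/T+o(1).$$
So we can fix a standard $T$ and some $q\le Q'$ for which the function
$$\Phi(n)=\re F(x_n)-2\big|\E_{0\le r<T}f(x_{n+qr})\big|$$
has average at least $2\delta$ on $I$.

Call $n$ \emph{biased} if $\E_{0\le r<R'}\Phi(n+qr)\ge\delta$ for all $1\le R'\le R$. Scan each residue class modulo $q$ from left to right. Apart from a final piece with at most $R$ terms, it splits into biased points and segments on which $\Phi$ has average less than $\delta$. Since $\Phi\le1$ and $qR=o(Q)$, at least $(\delta-o(1))Q$ points of $I$ are biased.

For a set $B$ of integers, let $\nu_{n,B}$ be the average of the point masses at $x_{n+qr}$, $r\in B$. Put $\nu_{n,j}=\nu_{n,[0,2^j)}$. If $n$ is biased and $D\le2^j\le R$, then
\begin{equation}\label{E:biased}
\re\int F\,d\nu_{n,j}\ge\delta,\qquad\Big|\int f\,d\nu_{n,j}\Big|\le\tfrac12+o(1).
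\end{equation}

\smallskip\noindent\emph{Step 3: few blocks are exceptional.}
For $D\le2^j<R$, cut $[2^j,2^{j+1})$ into $D$ equal \emph{blocks} of level $j$. Call a block $B$ of level $j$ \emph{exceptional for $n$} if $\norm{\nu_{n,B}-\nu_{n,j}}>\theta$.

The difference between the averages over $B$ and over $[0,2^j)$ is a convolution operator. Let $\vartheta$ be the distance from $q$ times the frequency to the nearest integer. The multiplier of this operator is
$$O\big(\min(2^j\vartheta,\ 1,\ D/(2^j\vartheta))\big).$$
The squares of these bounds, summed over $j$, are $O(\log D)$. Apply Plancherel's theorem to the Hilbert space valued sequence of point masses at $x_n$, extended by zero outside $I$. This gives
$$\sum_{1\le n\le Q-qR}\ \sum_j\ \sum_{B\text{ of level }j}\norm{\nu_{n,B}-\nu_{n,j}}^2\ll QD\log D.$$
Hence all but $o(Q)$ points have at most $D(\log D)^2$ exceptional blocks.

\smallskip\noindent\emph{Step 4: two points with the same record.}
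Fix standard finite partitions of $X$, and of the space of probability measures, into cells of diameter at most $\theta$. Consider the biased points $n\le Q-qR$ that have at most $D(\log D)^2$ exceptional blocks. For each of them we record:
\begin{itemize}
\item the class of $r\mapsto P(n+qr)$ in Lemma~\ref{L:cover};
\item the cell of $\nu_{n,j}$, for every level $j$;
\item the set of exceptional blocks $B$, and for each of them the cell of $x_{n+qr_B}$, where $r_B=\min B$.
\end{itemize}
The first item takes $D^{O(d^2)}=N^{o(1)}$ values. The second takes at most $R^{C_1}$ values, and this defines $C_1$. There are $O(DL)$ blocks, so the third takes $\exp(O(D(\log L)^3))=N^{o(1)}$ values. The total number of records is thus $o(Q)$, and two points $n<n'$ have the same record. In particular,
\begin{equation}\label{E:shear}
P(n'+qr)=\eps(r)P(n+qr)\gamma(r),
\end{equation}
with $\eps,\gamma$ as in Lemma~\ref{L:cover}.

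\smallskip\noindent\emph{Step 5: the two orbits do not separate.}
We claim that $|\eps|<\rho$ on $[0,R]$. If not, let $r_*\in(D,R]$ be the first real number with $|\eps(r_*)|=\rho$, and put $\eps_*=\eps(r_*)$. Let $B$ be a block, of level $j$, whose closure contains $r_*$. Its points are within $r_*/D$ of $r_*$. Apply \eqref{E:Markov} on $[0,r_*]$ and use Taylor's formula. On $B$, the coordinates of $\eps$ differ from those of $\eps_*$ by at most
$$\rho\big(\exp(O(d^2/D))-1\big)=o(1).$$
Therefore $x_{n'+qr}\approx\eps_*x_{n+qr}$ for all integers $r\in B$.

If $B$ is exceptional for $n$, then $x_{n'+qr_B}$ and $x_{n+qr_B}$ lie in the same cell. This contradicts (R1). Otherwise $B$ is exceptional for neither $n$ nor $n'$. Then $\norm{\nu_{n,B}-\nu_{n,j}}\le\theta$ and
$$\norm{\eps_*\nu_{n,B}-\nu_{n,j}}\le\norm{\nu_{n',B}-\nu_{n',j}}+\norm{\nu_{n',j}-\nu_{n,j}}+o(1)\le2\theta+o(1).$$
In view of \eqref{E:biased}, this contradicts (R2). The claim follows.

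\smallskip\noindent\emph{Step 6: conclusion.}
Since $[G,H]\ne H$, there is a non-trivial $G$-invariant horizontal character $\eta$ of $H$. Split $\eps$ and $\gamma$ with respect to $H$. The group $H$ is central modulo $\ker\eta$, so \eqref{E:shear} gives
\begin{multline*}
\eta(h(n'+qr))-\eta(h(n+qr))\\
=\eta(\gamma^{(2)}(r))+\eta\big(s(n'+qr)^{-1}\eps^{(1)}(r)s(n+qr)\gamma^{(1)}(r)\big)+\eta(\eps^{(2)}(r)).
\end{multline*}
The first term on the right takes integer values at the integers, the second has standard degree, and the third is limited on $[0,R]$. So $\eta\circ h$ repeats, contrary to $(b)$. \qed

\begin{remark}
The restriction $c<3/2$ is forced by Step~4, which requires $d^2$ to be somewhat smaller than $\log N$.
\end{remark}

\section{Curves of super-polynomial growth}\label{S:fast}

\subsection{Fast functions do not repeat}
Let $a_1\prec\cdots\prec a_k$ be $c$-fast functions in our Hardy field. Put $\psi_i(u)=\log|a_i(e^u)|$ and $A_i=|a_i(N)|$. Cauchy's estimates give $\psi_i^{(j)}(w)\ll L^{c-j}$ for standard $j$ and $w-L=o(L)$. For $f=\sum b_ia_i$ put $A(f)=\max|b_i|A_i$. A second use of Cauchy's estimates gives
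\begin{equation}\label{E:upper}
|f^{(j)}(t)|\le A(f)N^{-j+o(1)}\qquad(N\le t\le3N,\ j\le2d).
\end{equation}
We need a lower bound that is uniform both in $j$ and in the coefficients.

\begin{lemma}\label{L:lower}
Almost every $t\in[N,2N]$ has the following property. For all $1\le j\le d$ and all $f=\sum b_ia_i$ with real coefficients,
\begin{equation}\label{E:lower}
\max_{0\le i<k}N^{j+i}|f^{(j+i)}(t)|\ge N^{-1/3}A(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be the least multiple of $2\pi$ that exceeds $L^{1/2+\alpha}$. Call a number \emph{moderate} if its modulus is at most $\exp(L^\theta)$ for some standard $\theta<1$. Call it \emph{tiny} if its modulus is at most $\exp(-L^\theta)$ for every standard $\theta<1$. A holomorphic function is moderate if its supremum on $|z|\le Cy$ is moderate for every standard $C$. It is tiny if its supremum on $|z|\le2y$ is tiny. Moderate functions are \emph{independent} if no linear combination of them, with complex coefficients of maximal modulus $1$, is tiny. We write $W$ for the Wronskian.

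\smallskip\noindent\emph{Step 1: small values.}
Let $\omega$ be moderate and not tiny. We claim that $1/\omega(z)$ is moderate for all $|z|\le2y$ outside at most $L$ discs of radius $L^{-3}$.

Choose $M=L^\theta$, with $\theta<1$ standard, such that $|\omega|\le e^M$ on $|z|\le100y$ and $|\omega(z_0)|\ge e^{-M}$ for some $|z_0|\le2y$. By Jensen's formula, $\omega$ has $O(M)$ zeros $z_i$ in $|z-z_0|\le10y$. Write $\omega=\omega_0\prod_i((z-z_i)/y)$. The maximum principle gives $|\omega_0|\le e^M$ on this disc, and $|\omega_0(z_0)|\ge e^{-O(M)}$. By Harnack's inequality, $|\omega_0|\ge e^{-O(M)}$ on $|z-z_0|\le4y$. So $|\omega|\ge e^{-O(M\log L)}$ there, at distance at least $L^{-3}$ from the $z_i$. This proves the claim.

In particular, $1/\omega$ is moderate on some disc of radius $1/L$ inside $|z|\le 2y$, and $\omega$ is not tiny on any such disc.

\smallskip\noindent\emph{Step 2: the Wronskian of independent functions is not tiny.}
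We argue by induction on the number $k$ of functions, using the identity
$$W\big(W(\omega_1,\omega_2),\ldots,W(\omega_1,\omega_k)\big)=\omega_1^{k-2}W(\omega_1,\ldots,\omega_k).$$
It suffices to show that the functions $W(\omega_1,\omega_i)$, $i\ge2$, are independent. If they are not, then $\omega_1^2(\omega/\omega_1)'$ is tiny for some normalized combination $\omega$ of $\omega_2,\ldots,\omega_k$. Take a disc of radius $1/L$ on which $1/\omega_1$ is moderate. On it, $\omega-\kappa\omega_1$ is tiny for some moderate constant $\kappa$. By Step~1 this function is tiny, which contradicts independence.

\smallskip\noindent\emph{Step 3: the undifferentiated functions.}
Put $\phi_i(u)=a_i(e^u)$. We claim that
\begin{equation}\label{E:realW}
|W(\phi_1,\ldots,\phi_k)(L)|\ge L^{-O(1)}A_1\cdots A_k.
\end{equation}
The corresponding bound holds for any Hardy functions $\phi_1\prec\cdots\prec\phi_k$, by induction on $k$. Indeed, with $\rho_i=\phi_i/\phi_1$ we have $W(\phi_1,\ldots,\phi_k)=\phi_1^kW(\rho_2',\ldots,\rho_k')$. L'H\^opital's rule gives $\rho_2'\prec\cdots\prec\rho_k'$. Finally $|\rho_i'/\rho_i|\succ u^{-2}$, because $\log|\rho_i|\to\infty$.

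Let $\phi(z)=\sum b_i\phi_i(L+z)/A_i$ with $\max|b_i|=1$. The numbers $\phi_i^{(l)}(L)/A_i$, $l<k$, are at most $L^{O(1)}$. So \eqref{E:realW} gives $\max_{l<k}|\phi^{(l)}(0)|\ge L^{-O(1)}$, and Cauchy's estimates give
\begin{equation}\label{E:notsmall}
\sup_{|z|\le1/L}|\phi(z)|\ge L^{-O(1)}.
\end{equation}

On the other hand, $\psi_i'(u)\to\infty$ as $u\to\infty$, and so $\psi_i''(L)\ge L^{-1-\alpha}$. Since $\psi_i$ is real on the real axis, for $|z|\le1/L$ we get
$$\re\psi_i(L+\sqrt{-1}\,y+z)=\psi_i(L)-\tfrac12\psi_i''(L)y^2+O(y^4L^{c-4}+L^{c-2})\le\psi_i(L)-L^\alpha/3.$$
Therefore
\begin{equation}\label{E:decay}
\sup_{|z|\le1/L}|\phi(z+\sqrt{-1}\,y)|\ll\exp(-L^\alpha/3).
\end{equation}

\smallskip\noindent\emph{Step 4: continuation around the origin.}
Fix $1\le j\le d$. Put $t=Ne^z$ and $\omega_i(z)=t^ja_i^{(j)}(t)/A_i$, continued analytically in $z$. These functions are moderate, by Cauchy's estimates and because $L^{c-1}y$ and $j\log j$ are $O(L^{1-8\alpha})$. We claim that they are independent.

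Suppose that $\omega=\sum b_i\omega_i$ is tiny, with $\max|b_i|=1$, and let $\phi$ be as in Step~3. View $\phi$ as a function of $t$, and let $T$ be its Taylor polynomial of degree $j-1$ at $t=N$. Then
$$\phi(z)-T(Ne^z)=\int_0^z\frac{(e^{z-\zeta}-1)^{j-1}}{(j-1)!}\,\omega(\zeta)\,d\zeta.$$
This function is tiny, since $jy\ll L^{1-8\alpha}$. But $T(Ne^z)$ has period $\sqrt{-1}\,y$. So $\phi(z)-\phi(z+\sqrt{-1}\,y)$ is tiny for $|z|\le1/L$. This is incompatible with \eqref{E:notsmall} and \eqref{E:decay}, and the claim follows.

By Steps~1 and~2, the set of $z\in[0,\log2]$ where $|W(\omega_1,\ldots,\omega_k)|\le N^{-1/10}$ has Lebesgue measure at most $2L^{-2}$. The union of these sets over $j\le d$ has infinitesimal measure. Take $z$ outside this union. The entries of the Wronskian matrix are at most $N^{o(1)}$. So for $f\neq0$, the function $\omega=t^jf^{(j)}(t)/A(f)$ satisfies $\max_{l<k}|\omega^{(l)}(z)|\ge N^{-1/10-o(1)}$. Each $\omega^{(l)}(z)$ is a combination of the numbers $t^{j+i}f^{(j+i)}(t)/A(f)$, $i\le l$, with coefficients of size $L^{O(1)}$. Since $(t/N)^{j+k}=N^{o(1)}$, this gives \eqref{E:lower}.
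\end{proof}

\begin{lemma}\label{L:norepeat}
Let $t$ be as in Lemma~\ref{L:lower}, and put $J_0=[t,t+N^{1/2}]$. Let $f=\sum b_ia_i$, where the $b_i$ are polynomially bounded but $A(f)$ is not. Let $\tilde f$ be a polynomial with $\Vert f-\tilde f\Vert_{J_0}\le1/N$. Then $\tilde f$ does not repeat in $J_0$.
\end{lemma}

\begin{proof}
Write $A(f)=N^\Lambda$. Then $\Lambda$ is unlimited, and $\Lambda\ll L^{c-1}=o(d)$. Suppose that $\tilde f$ satisfies \eqref{E:repeat}, with $R\ge N^\sigma$. Write $q=N^\beta$, so that $0\le\beta\le1/2$. Put
$$u(r)=f(n'+qr)-f(n+qr),\qquad j_0=\lceil(\Lambda+1)/(1-\beta)\rceil.$$
On $[0,R]$ we have $u=\pi+\pi_0+e+O(1/N)$.

Take differences of order $j_0$ with step $1$. Those of $u$ are at most $N^{-1+o(1)}$, by \eqref{E:upper}. Those of $e$ are infinitesimal, by \eqref{E:Markov}. Those of $\pi_0$ vanish, and the error term contributes $O(2^{j_0}/N)=o(1)$. So the differences of $\pi$ at the integers of $[0,R-j_0]$ are infinitesimal integers, and hence zero. As $R$ is long, $\deg\pi<j_0$.

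Now let $j_0\le j<j_0+k$, and take the $j$-th difference of $u$ at $0$ with step $R/j$. It is $O(2^j)$, because $\pi$ and $\pi_0$ drop out. By the mean value theorem it equals $(n'-n)(qR/j)^jf^{(j+1)}(t_j)$ for some $t_j\in J_0$. Therefore
$$N^{j+1}|f^{(j+1)}(t_j)|\le N^{1+j(1-\beta-\sigma)+o(1)}\le N^{\Lambda-\sigma\Lambda+O(1)}\le A(f)/N.$$
Moving from $t_j$ to $t$ with the help of \eqref{E:upper}, we get $N^{j+1}|f^{(j+1)}(t)|\le A(f)N^{-1/2+o(1)}$. This holds for $k$ consecutive values of $j$, contrary to \eqref{E:lower}.
\end{proof}

\subsection{A reduction}
Let $g$ be as in Proposition~\ref{P:main}, and let $c$ be the exponent in the definition of tameness. Let $H$ be a normal rational subgroup of least dimension such that the image $\bar g$ of $g$ in $G/H$ has polynomial growth. By Corollary~\ref{C:poly}, $\bar g$ is equidistributed on $[N,2N]$. So we can assume that $H$ is non-trivial, and it suffices to prove that
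\begin{equation}\label{E:goal}
\E_{n\in[N,2N]\cap\cP}F(g(n)\Gamma)\approx0
\end{equation}
for every residue class $\cP$ and every $F\in C(X)$ that has zero average on each $H$-orbit.

Split $g=sh$ with respect to $H$. Then $s$ has polynomial growth. Call an integer $n$ \emph{generic} if $\eta(\lambda h(n)\lambda^{-1})$ is not polynomially bounded, whenever $\eta$ is a non-trivial horizontal character of $H$ and $\lambda\in\Gamma$ is such that $s(n)\lambda^{-1}$ is limited.

\begin{lemma}\label{L:generic}
Almost every $n\in[N,2N]$ is generic.
\end{lemma}

\begin{proof}
Fix $\eta$. The group $G/H$ acts by conjugation on the vector space $H/[H,H]$. Let $V$ be the quotient of this space by the common kernel of all conjugates of $\eta$, and denote the action on $V$ by $\varpi$. This kernel is rational, because conjugates by elements of $\Gamma$ suffice to define it. Its preimage in $H$ is therefore a proper rational subgroup of $H$ that is normal in $G$.

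By the minimality of $H$, the image of $h(t)$ in $V$ does not have polynomial growth. Neither does the image $v(t)$ of $s(t)h(t)s(t)^{-1}$. The coordinates of $v$ lie in our Hardy field. Hence, as $t\to\infty$, $|v(t)|$ exceeds every power of $t$, and $v(t)/|v(t)|$ tends to some $v_0\neq0$.

If $x=s(n)\lambda^{-1}$ is limited, then
$$\eta(\lambda h(n)\lambda^{-1})=\eta\big(\varpi(x)^{-1}v(n)\big)=|v(n)|\,\big(\eta(\varpi(\st x)^{-1}v_0)+o(1)\big).$$
By the definition of $V$, the polynomial $x\mapsto\eta(\varpi(x)^{-1}v_0)$ on $G/H$ is not identically zero. Its zero set projects to a null subset of $G/H\Gamma$. Since $\bar g$ is equidistributed, for a.e.\ $n$ the standard part of the image of $g(n)$ in $G/H\Gamma$ avoids this subset. There are countably many $\eta$, so we are done.
\end{proof}

\subsection{Proof of Proposition~\ref{P:main}}
Suppose that \eqref{E:goal} fails.

\smallskip\noindent\emph{Step 1: passing to a short interval.}
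Let $\mathcal V_l$ be the space of polynomials of degree at most $l$ in $t$ and the coordinates of $g$. It has a basis of functions with different growth rates. By tameness, each of them has polynomial growth or is $c$-fast. Choose $t$ such that:
\begin{itemize}
\item the conclusion of Lemma~\ref{L:lower} holds at $t$ for the fast basis elements of every $\mathcal V_l$;
\item a.e.\ integer of $J_0=[t,t+N^{1/2}]\subset[N,2N]$ is generic;
\item the average of $F(g(n)\Gamma)$ over $J_0\cap\cP$ is not infinitesimal.
\end{itemize}
The first two conditions hold for a.e.\ $t$, and the third holds on a set of positive measure.

Some coordinate of $g$ is $c$-fast. By tameness, every coordinate is therefore $c$-fast or a difference of two $c$-fast functions. By Cauchy's estimates, the coordinates of $h$ differ on $J_0$ from their Taylor polynomials of degree $d$ by at most
$$\exp(O(L^c))\,(4N^{-1/2})^d\le\exp(-L^{c+\alpha}/3).$$
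Let $\tilde h$ be the resulting polynomial map into $H$. The coordinates of $h$ are at most $\exp(O(L^c))$, so $h\tilde h^{-1}$ is negligible on $J_0$. Let $\tilde s$ be a Taylor approximation to $s$, of standard degree, such that $s\tilde s^{-1}$ is infinitesimal on $J_0$. Then $g(n)\Gamma\approx\tilde s(n)\tilde h(n)\Gamma$ on $J_0$.

\smallskip\noindent\emph{Step 2: factoring the part of polynomial growth.}
We adapt the factorization procedure of \cite{GT}. Consider all choices of a long interval $J\subset J_0$, a residue class $\cP$, a rational subgroup $G_1\supset H$, and a factorization $\tilde s=\eps s_1\gamma$, with the following properties.
\begin{itemize}
\item Almost every integer of $J$ is generic, and $\E_{n\in J\cap\cP}F(g(n)\Gamma)\not\approx0$.
\item The maps $\eps,s_1,\gamma$ are polynomial, of standard degree, with polynomially bounded coefficients.
\item The map $\eps$ is limited on $J$, the map $s_1$ takes values in $G_1$, and $\gamma(\cP)\subset\Gamma$.
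\end{itemize}
One such choice has $J=J_0$ and $G_1=G$. Fix a choice with $\dim G_1$ minimal, and put $\Gamma_1=\Gamma\cap G_1$. We claim that the image of $s_1$ in $G_1/H\Gamma_1$ is locally equidistributed on $J$.

Suppose not. By Theorem~\ref{T:GT}, there are a long $\ell=o(|J|)$ and a non-trivial horizontal character $\eta$ of $G_1$, vanishing on $H$, such that $\eta\circ s_1$ is major on a positive proportion of the subintervals of length $\ell$. By Lemma~\ref{L:local} it is major on all of them. One of them, say $J'$, still has the first property above.

We can assume that $\eta(\beta)=1$ for some $\beta\in\Gamma_1$. Write $\eta\circ s_1=p+e$, where $p$ is a rational polynomial and $e$ is limited on $J'$. Refine $\cP$ so that the average over $J'\cap\cP$ is still not infinitesimal and $p$ is constant modulo $1$ on $\cP$. After moving a limited constant from $p$ to $e$, we have $p(\cP)\subset\Z$. Then
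$$\tilde s=(\eps\beta^{e})\,(\beta^{-e}s_1\beta^{-p})\,(\beta^p\gamma)$$
is an admissible factorization whose middle factor lies in $\ker\eta$. This contradicts minimality and proves the claim.

\smallskip\noindent\emph{Step 3: applying Proposition~\ref{P:large}.}
Put $P=s_1\cdot\gamma\tilde h\gamma^{-1}$. This is a polynomial map into $G_1$, and
\begin{equation}\label{E:final}
g(n)\Gamma\approx\eps(n)P(n)\Gamma\qquad(n\in J\cap\cP).
\end{equation}
Step~2 gives hypothesis $(a)$ of Proposition~\ref{P:large} for $P$ and $G_1$.

To check $(b)$, let $\eta$ be a non-trivial $G_1$-invariant horizontal character of $H$. On $J_0$, the polynomial $\eta(\gamma\tilde h\gamma^{-1})$ differs negligibly from $f_1=\eta(\gamma h\gamma^{-1})$. The latter is a combination of the basis elements of some $\mathcal V_l$, with polynomially bounded coefficients. Write $f_1=f+f_0$, where $f$ involves only the fast basis elements and $f_0\in\A$.

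Take a generic $n\in J\cap\cP$, and take $\gamma_1\in\Gamma_1$ such that $s_1(n)\gamma_1^{-1}$ is limited. Put $\lambda=\gamma_1\gamma(n)\in\Gamma$. Then $s(n)\lambda^{-1}$ is limited, and $f_1(n)=\eta(\lambda h(n)\lambda^{-1})$ by the invariance of $\eta$. So $f_1(n)$ is not polynomially bounded. By \eqref{E:upper}, neither is $A(f)$.

On $J_0$, the function $f_0$ is within $N^{-2}$ of a polynomial of standard degree. Subtracting such a polynomial does not affect repetition. So Lemma~\ref{L:norepeat} shows that $\eta(\gamma\tilde h\gamma^{-1})$ does not repeat in $J$. This is hypothesis $(b)$.

It follows that $P$ is equidistributed in $G_1/\Gamma_1$ on every subinterval of $J$ of length $\gg|J|$. The map $\eps$ is limited on $J$ and has derivative $O(1/|J|)$. Since $H\subset G_1$ is normal in $G$, every translate of the Haar measure of $G_1\Gamma/\Gamma$ is $H$-invariant. So $F$ has zero integral with respect to every such translate. Cutting $J$ into many equal pieces and using \eqref{E:final}, we get $\E_{n\in J\cap\cP}F(g(n)\Gamma)\approx0$. This contradicts the choice of $J$ and $\cP$.

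This proves Proposition~\ref{P:main}, and with it Theorems~\ref{T:main} and~\ref{T:several}. \qed

\begin{thebibliography}{99}

\bibitem{AGH} L.~Auslander, L.~Green, F.~Hahn. \emph{Flows on homogeneous spaces}. Ann. of Math. Studies 53, Princeton University Press, 1963.

\bibitem{BR} V.~Bergelson, M.~Reilly. Weighted averages and applications to sets of multiple recurrence. Preprint, arXiv:2609.16554.

\bibitem{BSX} M.~Bersudsky, N.~Shah, H.~Xing. Equidistribution of polynomially bounded o-minimal curves in homogeneous spaces. Preprint, arXiv:2407.04935.

\bibitem{Bo1} M.~Boshernitzan. An extension of Hardy's class $L$ of ``orders of infinity''. \emph{J. Analyse Math.} 39 (1981), 235--255.

\bibitem{Bo2} M.~Boshernitzan. Uniform distribution and Hardy fields. \emph{J. Analyse Math.} 62 (1994), 225--240.

\bibitem{CG} L.~Corwin, F.~Greenleaf. \emph{Representations of nilpotent Lie groups and their applications, Part I}. Cambridge University Press, 1990.

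\bibitem{DMW} L.~Daskalakis, M.~Mirek, M.~Wierdl. Pointwise ergodic theorems along sequences of intermediate growth. Preprint, arXiv:2609.13626.

\bibitem{Fr} N.~Frantzikinakis. Equidistribution of sparse sequences on nilmanifolds. \emph{J. Analyse Math.} 109 (2009), 353--395.

\bibitem{GT} B.~Green, T.~Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. \emph{Ann. of Math.} 175 (2012), 465--540.

\bibitem{Ka} A.~Karatsuba. Estimates for trigonometric sums by Vinogradov's method, and some applications. \emph{Trudy Mat. Inst. Steklov.} 112 (1971), 241--255.

\bibitem{Le} A.~Leibman. Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold. \emph{Ergodic Theory Dynam. Systems} 25 (2005), 201--213.

\bibitem{Mo} C.~Moore. The Mautner phenomenon for general unitary representations. \emph{Pacific J. Math.} 86 (1980), 155--169.

\bibitem{Ra} M.~Ratner. Horocycle flows, joinings and rigidity of products. \emph{Ann. of Math.} 118 (1983), 277--313.

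\bibitem{Ri} F.~Richter. Uniform distribution in nilmanifolds along functions from a Hardy field. \emph{J. Analyse Math.} (2023), arXiv:2006.02028.

\bibitem{Tao} T.~Tao. \emph{Higher order Fourier analysis}. Graduate Studies in Mathematics 142, American Mathematical Society, 2012.

\bibitem{Ts} K.~Tsinas. Pointwise convergence in nilmanifolds along smooth functions of polynomial growth. \emph{Ergodic Theory Dynam. Systems}, published online 2023, arXiv:2203.11609.

\end{thebibliography}

\end{document}
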